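\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Osculating conics and the motives of the Dwork family and its mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzistamatiou proved that the motives of a smooth Dwork hypersurface and of its
mirror differ only by summands of coniveau $\geq 1$. We give a short proof, which is
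the same in every characteristic. The theory of rationally connected varieties and
the lifting to characteristic zero are replaced by the construction of a conic.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an integer $n\geq 2$ and a field $k$ in which $n+1$ is invertible. For
$\lambda\in k$, the Dwork hypersurface $X_\lambda\subset \PP^n$ is the zero scheme of
$$
F_\lambda=x_0^{n+1}+\dots+x_n^{n+1}+\lambda\, x_0\cdots x_n .
$$
It is preserved by the group of diagonal transformations
$$
G=\{(\zeta_0,\dots,\zeta_n)\in \mu_{n+1}^{n+1} : \zeta_0\cdots\zeta_n=1\}/\mu_{n+1},
$$
and a mirror $Y_\lambda$ of a smooth $X_\lambda$ is obtained as a crepant resolution of
$X_\lambda/G$. Over $\FF_q$, Wan \cite{W} showed that $X_\lambda$ and $Y_\lambda$ have the
same number of points modulo $q$, and Fu and Wan \cite{FW} found similar congruences for
other quotients. Chatzistamatiou \cite[Theorem~2.3]{Ch} then explained Wan's congruence by
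the theorem below, of which this note gives a simpler proof.

Motives are effective Chow motives with rational coefficients, $\Q(-1)$ is the Lefschetz
motive, and $P$ is the average of the graphs of the elements of $G$.

\begin{thm*}
Suppose that $k$ is perfect and that $X_\lambda$ is smooth. Let $Y_\lambda\to X_\lambda/G$ be
any birational morphism from a smooth projective variety. Then
$$
X_\lambda\cong (X_\lambda,P)\oplus N\otimes\Q(-1),\qquad
Y_\lambda\cong (X_\lambda,P)\oplus N'\otimes\Q(-1)
$$
for suitable effective motives $N$ and $N'$.
\end{thm*}

The heart of the matter is that $G$ does not move the class of a point in
$\CH_0(X_\lambda)$. In \cite{Ch} this is first proved over $\C$. There a dihedral quotient of
$X_\lambda$ is shown to be rational, and quotients by certain involutions are shown to be
$\Q$-Fano by a study of their fixed loci and singularities. The theorems of Campana
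\cite{C}, Koll\'ar--Miyaoka--Mori \cite{KMM} and Zhang \cite{Z} on rational connectedness then
apply. Positive characteristic is reached by lifting to the Witt vectors and specializing.

Our method is to write down the rational equivalence. Let $s$ exchange two coordinates and
let $a$ be a general point of $X_\lambda$. Because $n-2$ forms in $n-1$ variables have a
nontrivial common zero, there is a conic $C\subset \PP^n$ with
$$
X_\lambda\cdot C=(n+1)\bigl([a]+[sa]\bigr).
$$
All conics in $\PP^n$ are rationally equivalent, so $[a]+[sa]$ does not depend on $a$. As $G$
is generated by products of two such involutions, it fixes $[a]$. The decomposition of
$Y_\lambda$ comes from composing the graph of $X_\lambda\dashrightarrow Y_\lambda$ with its
transpose. This step uses nothing about the Dwork family, in contrast to
\cite[Proposition~1.4(ii)]{Ch}, which needs the decomposition of $X_\lambda$ as a hypothesis.
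It therefore also yields the second theorem of \cite{Ch}, a congruence for resolutions of
arbitrary finite quotients (see \S 3). Apart from basic intersection theory, the proof of the
theorem above uses only de Jong's alterations, as does the original one.

Several of the ideas have earlier sources. The involutions are those of \cite{Ch}. Hu
\cite{H} also writes an automorphism as a product of reflections acting by $-1$ on zero cycles
of degree zero, and he too obtains the sign from rational connectedness. The conic is an
adaptation of Roitman's lines of maximal contact with a Fano hypersurface \cite{R}; for curves
of maximal contact with Calabi--Yau hypersurfaces see also \cite{Ba}. The quotient
$X_\lambda/s$ has degree $n+1$ in $\PP(2,1,\dots,1)$, so the constancy of $[a]+[sa]$ is a
statement of the kind treated by Leoni \cite{L}. He reduces Chow groups of weighted
hypersurfaces to a theorem of Esnault--Levine--Viehweg by means of a blow-up and a moving lemma.
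Lemma \ref{conic} is proved directly and uses none of this. Finally, Proposition \ref{support}
and its proof are standard (see \cite{BS}, \cite{KS}, \cite[Proposition~1.2]{Ch}), and are
included to make the argument complete.

\section{Projectors and the first coniveau notch}

\subsection{Notation}\label{notation}
In this section $k$ is a perfect field. Varieties are integral, and Chow groups have
coefficients in $\Q$. For smooth projective $V$ and $W$, with $V$ of pure dimension $m$, we put
$\Hom(V,W)=\CH^m(V\times W)$, with composition
$\beta\circ\alpha=p_{13*}(p_{12}^*\alpha\cdot p_{23}^*\beta)$. A motive is a pair $(V,e)$ with
$e\in\End(V)$ a projector. If $W$ has pure dimension $m-1$, then
\begin{align*}
\Hom(V,W\otimes\Q(-1))&=\CH_m(V\times W),\\
\Hom(W\otimes\Q(-1),V)&=\CH_{m-1}(W\times V),
\end{align*}
and $\End(W\otimes\Q(-1))=\End(W)$. We use two standard facts.
\begin{enumerate}
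\item[(a)] Pullback along an algebraic extension of the base field is injective on Chow groups.
For a variety $V$, the group $\CH^i(V_{k(V)})$ is the direct limit of the groups
$\CH^i(V\times U)$, where $U\subset V$ is open and nonempty \cite[Appendix to Lecture~1]{Bl}.
\item[(b)] Every projective variety over $k$ is the image of a smooth projective variety of the
same dimension \cite[Theorem~4.1]{dJ}.
\end{enumerate}

\begin{proposition}\label{support}
Let $V$ be a smooth projective variety and $e\in \End(V)$ a projector. If $e$ restricts to zero
on $V\times U$ for some nonempty open $U\subset V$, then $(V,e)\cong N\otimes\Q(-1)$ for an
effective motive $N$.
\end{proposition}

\begin{proof}
Put $m=\dim V$, and shrink $U$ so that $D=V\setminus U$ has pure dimension $m-1$. By the
localization sequence, $e$ comes from $\CH_m(V\times D)$. Applying (b) to the components of $D$
gives a smooth projective $W$ of pure dimension $m-1$ and a morphism $h\colon W\to V$ with image
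$D$. Pushforward along a proper surjection is onto with rational coefficients, so
$e=(id\times h)_*\alpha$ for some $\alpha\in\CH_m(V\times W)$. In other words $e=\beta\alpha$,
where
$$
\alpha\colon V\to W\otimes\Q(-1),\qquad \beta\colon W\otimes\Q(-1)\to V,
$$
and $\beta$ is the graph of $h$. Then $e'=\alpha e\beta\in\End(W)$ is a projector, and
$\alpha e$ and $e\beta$ are mutually inverse isomorphisms between $(V,e)$ and
$(W,e')\otimes\Q(-1)$.
\end{proof}

\subsection{The motive of a quotient}\label{quotient}
Let $G$ be a finite \'etale group scheme of order $d$. Suppose that it acts on a smooth
projective variety $X$ of dimension $m$, freely on a dense open subset. The quotient map
$\pi\colon X\to Z=X/G$ is finite, and \'etale of degree $d$ over a dense open $U\subset Z$. We
write $T_U$ for the part of a $Z$-scheme $T$ lying over $U$. Let $R\subset X\times X$ be the
closure of $X_U\times_U X_U$, and put $P=\frac1d[R]$. Over an algebraic closure $\bar k$ we have
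$$
P_{\bar k}=\frac1d\sum_{g\in G(\bar k)}\Gamma(g),
$$
where $\Gamma(g)$ is the graph of $g$. In particular $P$ is a projector, by (a).

\begin{proposition}\label{resolution}
In the situation of \ref{quotient}, let $f\colon Y\to Z$ be a birational morphism from a smooth
projective variety. Then $Y\cong (X,P)\oplus N'\otimes\Q(-1)$ for an effective motive $N'$.
\end{proposition}

\begin{proof}
Shrink $U$ so that $f$ identifies $Y_U$ with $U$. Let $S\subset X\times_Z Y$ be the closure of
the graph of $X_U\to Y_U$, and put
$$
\alpha=[S]\in\Hom(X,Y),\qquad \beta=\tfrac1d[S]^t\in\Hom(Y,X).
$$
We claim that
\begin{equation}\label{three}
\beta\alpha=P,\qquad \alpha P=\alpha,\qquad
(\alpha\beta)|_{Y\times Y_U}=\Delta_Y|_{Y\times Y_U}.
\end{equation}
The intersections defining $\beta\alpha$ and $\alpha P$ have expected dimension $m$. They lie in
$X\times_Z Y\times_Z X$ and $X\times_Z X\times_Z Y$ respectively, and both of these schemes are
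finite over $Y$. So the intersections are proper, all their components dominate $Y$, and we may
compute them over $U$. There each of them is the smooth scheme $X_U\times_U X_U$, so the
multiplicities are $1$. This scheme maps isomorphically onto $R_U$ in the first case, and with
degree $d$ onto $S_U$ in the second, which gives the first two identities. For the third we
intersect in $Y\times X\times Y_U$. The intersection is the smooth scheme $X_U$, and it maps with
degree $d$ onto the diagonal of $Y_U$.

By \eqref{three}, $e=\alpha\beta$ is a projector, and $\alpha$ and $P\beta$ are mutually inverse
isomorphisms between $(X,P)$ and $(Y,e)$. The complementary projector $\Delta_Y-e$ vanishes on
$Y\times Y_U$, so Proposition \ref{support} applies to it.
\end{proof}

\section{Application: conics and the Dwork family}

\subsection{}\label{gysin}
Let $K$ be an algebraically closed field and $X\subset\PP^n_K$ a hypersurface of degree $n+1$.
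Intersection with the divisor $X$ is a homomorphism
$$
\CH_1(\PP^n_K)\to\CH_0(X),\qquad [C]\mapsto X\cdot[C].
$$
If no component of the curve $C$ lies in $X$, then $X\cdot[C]$ is the class of the intersection
scheme. If $C\subset X$, it is $c_1(\OO(n+1))\cap[C]$; see \cite[\S\S 2.3, 2.6]{F}. We denote by
$\ell\in\CH_0(X)$ the image of the class of a line. We write $\partial_i$ for
$\partial/\partial x_i$.

\begin{lemma}\label{conic}
Let $n\geq2$, and suppose that the equation $F$ of $X$ is invariant under the transposition $s$
of $x_0$ and $x_1$. Let $a\in X(K)$ be a point at which neither $x_n$ nor
$\partial_0F-\partial_1F$ vanishes. Then
$$
(n+1)\bigl([a]+[sa]\bigr)=2\ell\quad\text{in }\CH_0(X).
$$
\end{lemma}

\begin{proof}
Put $y=(x_0+x_1,x_2,\dots,x_n)$. By symmetry we can write
$$
F=\Phi(x_0x_1,\,y),
$$
where $\Phi(w,y)$ is homogeneous of degree $n+1$ when $w$ is given weight $2$. Choose coordinates
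$(a_0,\dots,a_n)$ for $a$, and let $c=y(a)\in K^n$. Since
$\partial_0F-\partial_1F=(x_1-x_0)\,\partial\Phi/\partial w$, the number $a_0a_1$ is a simple root
of $\Phi(w,c)$. By Hensel's lemma there is a power series
$$
\psi=a_0a_1+\psi_1+\psi_2+\cdots\in K[[z_1,\dots,z_{n-1}]],
$$
with $\psi_j$ homogeneous of degree $j$, such that
$$
\Phi\bigl(\psi(z),\,c+z\bigr)=0,\qquad z=(z_1,\dots,z_{n-1},0).
$$
The $n-2$ forms $\psi_3,\dots,\psi_n$ in $n-1$ variables have a common zero
$b=(b_1,\dots,b_{n-1},0)\neq0$. (For $n=2$ there is no condition.) Define
$$
Q(u,t)=a_0a_1u^2+\psi_1(b)\,ut+\psi_2(b)\,t^2 .
$$
Then $Q(1,t)\equiv\psi(tb)$ modulo $t^{n+1}$, so $t^{n+1}$ divides $\Phi(Q(1,t),c+tb)$. But
$\Phi(Q(u,t),uc+tb)$ is a binary form of degree $n+1$. Hence
\begin{equation}\label{contact}
\Phi\bigl(Q(u,t),\,uc+tb\bigr)=\gamma\, t^{n+1}\quad\text{for some }\gamma\in K.
\end{equation}

The vectors $b$ and $c$ are linearly independent, because $a_n\neq0$. Thus $y=uc+tb$ defines a
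plane in $\PP^n_K$, with homogeneous coordinates $x_0,u,t$. In this plane consider the possibly
singular conic
$$
C:\quad x_0x_1=Q(u,t).
$$
On the line $t=0$ we have $x_1=(a_0+a_1)u-x_0$, and the equation of $C$ becomes
$(x_0-a_0u)(x_0-a_1u)=0$. So $t$ cuts out the cycle $[a]+[sa]$ on $C$. By \eqref{contact} the
restriction of $F$ to $C$ is $\gamma t^{n+1}$, and therefore
$$
X\cdot[C]=(n+1)\bigl([a]+[sa]\bigr).
$$
This includes the case $\gamma=0$, where $C\subset X$ and we compute $c_1(\OO(n+1))\cap[C]$ with
the section $t^{n+1}$. On the other hand $[C]$ is twice the class of a line in $\CH_1(\PP^n_K)$,
so $X\cdot[C]=2\ell$.
\end{proof}

\subsection{}\label{dwork}
From now on $k$ is perfect, $n\geq 2$, $n+1$ is invertible in $k$, and $X_\lambda$ is smooth,
hence geometrically integral. The group scheme $G$ of the introduction is \'etale and acts freely
where $x_0\cdots x_n\neq0$, so \ref{quotient} applies.

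Let $K\supset\bar k$ be an algebraic closure of $k(X_\lambda)$. We call a point of $X_\lambda(K)$
\emph{generic} if it lies over the generic point of $X_{\lambda,\bar k}$. An example is the
tautological point $\eta$ given by $k(X_\lambda)\subset K$. Automorphisms of $X_{\lambda,\bar k}$
preserve the set of generic points. Since $F_\lambda$ is irreducible of degree $n+1$, no nonzero
form of degree $\leq n$ over $\bar k$ vanishes at a generic point.

\begin{lemma}\label{trivial}
For every generic point $a$ and every $g\in G(\bar k)$ we have $[ga]=[a]$ in
$\CH_0(X_{\lambda,K})$.
\end{lemma}

\begin{proof}
The group $G(\bar k)$ is generated by the maps which multiply $x_0$ by some
$\zeta\in\mu_{n+1}(\bar k)$ and one other coordinate by $\zeta^{-1}$. It suffices to treat such a
generator $g$, and by symmetry we may assume that the other coordinate is $x_1$. Then
$g=s_\zeta s_1$, where
$$
s_\zeta(x_0:\dots:x_n)=(\zeta x_1:\zeta^{-1}x_0:x_2:\dots:x_n).
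$$
In the coordinates $x_0,\zeta x_1,x_2,\dots,x_n$, the map $s_\zeta$ is the transposition of the
first two, and the equation of $X_\lambda$ is $F=F_{\lambda/\zeta}$. The form
$\partial_0F-\partial_1F$ has degree $n$ and contains the term $(n+1)x_0^n\neq 0$. So Lemma
\ref{conic} applies to each $s_\zeta$ and each generic point. Using it for $s_\zeta$ at $s_1a$
and for $s_1$ at $a$, we get
$$
[s_1a]+[ga]=\frac{2\ell}{n+1}=[a]+[s_1a].\qedhere
$$
\end{proof}

\begin{thm}\label{main}
Under the assumptions of \ref{dwork} there is an effective motive $N$ with
$$
X_\lambda\cong(X_\lambda,P)\oplus N\otimes\Q(-1).
$$
For every birational morphism $Y_\lambda\to X_\lambda/G$ from a smooth projective variety there
is an effective motive $N'$ with
$$
Y_\lambda\cong(X_\lambda,P)\oplus N'\otimes\Q(-1).
$$
\end{thm}

\begin{proof}
The pullback of the projector $e=\Delta_{X_\lambda}-P$ along
$id\times\eta\colon X_{\lambda,K}\to X_\lambda\times X_\lambda$ is
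$$
[\eta]-\frac1{\abs{G}}\sum_{g\in G(\bar k)}[g^{-1}\eta],
$$
which is zero by Lemma \ref{trivial}. By \ref{notation}(a), $e$ vanishes on $X_\lambda\times U$
for some nonempty open $U\subset X_\lambda$. Proposition \ref{support} now gives the first
isomorphism. The second is Proposition \ref{resolution}.
\end{proof}

\section{Congruences for rational points}

\subsection{}\label{trace}
For a motive $M$ over $\FF_q$, let $\tau_r(M)$ be the alternating sum of the traces of the $r$-th
power of the geometric Frobenius on its $l$-adic cohomology, where $l\nmid q$. For a smooth
projective $V$ the trace formula says that $\tau_r(V)=\#V(\FF_{q^r})$. The Frobenius eigenvalues
of $V$ are algebraic integers \cite{D}, hence so are those of every effective motive $N$. Thus
$\tau_r(N\otimes\Q(-1))=q^r\tau_r(N)$ is $q^r$ times an algebraic integer. A rational integer of
this form is divisible by $q^r$.

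\begin{corollary}[{\cite[Theorem~1.1]{W}}]
If $k=\FF_q$ in Theorem \ref{main}, then for all $r\geq1$
$$
\#X_\lambda(\FF_{q^r})\equiv\#Y_\lambda(\FF_{q^r})\pmod{q^r}.
$$
\end{corollary}

\begin{proof}
The difference of the two sides is $q^r(\tau_r(N)-\tau_r(N'))$.
\end{proof}

\begin{corollary}[{\cite[Theorem~4.5]{Ch}}]
Let a finite group $G$ act on a smooth projective variety $X$ over $\FF_q$, and let $Y\to X/G$ be
a birational morphism from a smooth projective variety. Then for all $r\geq1$
$$
\#Y(\FF_{q^r})\equiv\#(X/G)(\FF_{q^r})\pmod{q^r}.
$$
\end{corollary}

\begin{proof}
We may assume that the action is faithful, hence free on a dense open subset. The cohomology of
$(X,P)$ is the $G$-invariant part of that of $X$, which is the cohomology of $X/G$. By the trace
formula $\tau_r(X,P)=\#(X/G)(\FF_{q^r})$, and by Proposition \ref{resolution} the difference of
the two sides is $q^r\tau_r(N')$.
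\end{proof}

\end{document}
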